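\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Hausdorff Dimension of the Schr\"odinger Density\\ for Rough Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The intensity behind a grating with a sharp edge is known to be fractal in the sense of upper box dimension. Its Hausdorff dimension was open even for the square wave. We prove that it is three halves. For any complex datum of bounded variation with a jump, at almost every time, the density and every quadrature of the free Schr\"odinger evolution on the torus have graphs of Hausdorff and box dimension three halves over every interval. For piecewise smooth data with a jump we find the exact set of such times: they are the irrational numbers of irrationality exponent two. Both results extend to the cubic Schr\"odinger equation. The proof uses Galilean invariance to turn pieces of the graph into projections of a single curve. We also evaluate the growth rate of the critical Sobolev mass of the density at every irrational time.
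\end{abstract}

\noindent\textbf{Keywords:} Talbot Effect, Hausdorff Dimension, Schr\"odinger Equation, Bounded Variation, Restricted Projections, Irrationality Exponent

\section{Introduction}\label{sec:intro}

Light that has crossed a periodic grating recovers the shape of the grating at regular distances and is very irregular in between. In the standard model of this Talbot effect, distance is the time variable of the free Schr\"odinger equation on the torus. Berry and Klein~\cite{BK} and Berry~\cite{Berry} predicted that a datum with a jump produces, at typical times, a field and a density whose graphs have dimension three halves. Following work of Oskolkov~\cite{Osk} and of Kapitanski and Rodnianski~\cite{KR}, Rodnianski~\cite{Rod} proved the prediction for the field at almost every time, in the sense of upper box dimension; see~\cite{ET,CET,ES} for extensions. The density was treated by Chousionis, Erdo\u{g}an, and Tzirakis~\cite{CET} for step data with rational jumps. Ataei~\cite{Ataei} then treated all data of bounded variation with a jump, by proving a strong law for the critical Sobolev mass of the density.

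All of these are statements about upper box dimension, which measures the size of the oscillations along some sequence of scales. Hausdorff dimension also depends on how the values of the function are distributed within each oscillation, and Sobolev or Besov norms do not control this distribution. Both the lower box dimension and the Hausdorff dimension are left open in~\cite{Ataei}, the latter even for step data. We know of no earlier lower bound above one for the Hausdorff dimension, for either the field or the density.

This paper determines both dimensions. For every complex datum of bounded variation with a jump, at almost every time, they equal three halves over every interval, for the density and for every quadrature of the field (Theorem~\ref{thm:main}). For piecewise smooth data with a jump, wherever the jumps lie, the conclusion holds if and only if the time has irrationality exponent two (Theorem~\ref{thm:exact}). In particular it holds at every algebraic irrational time. The same is true for the cubic equation, whose density is among the open problems of~\cite{Ataei}.

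The mechanism is Galilean invariance. At a fixed time, suitable translations carry a small piece of the solution to a modulated copy of itself. These copies are, to high accuracy, projections of one curve, formed by the moments of the piece. The moments separate distant points, so the curve is less concentrated than the piece. The restricted projection theorem of Gan, Guo, and Wang~\cite{GGW} passes this gain to most of the copies, which have the same distribution as the original. Repeating the argument shows that the values of a typical piece are spread as evenly as possible, up to an arbitrarily small loss in the exponent.

The passage from the distribution of values to the dimension of a graph goes back to Ledrappier~\cite{Led}, and the multiscale count we use is in the spirit of the local entropy averages of Hochman and Shmerkin~\cite{HS}. Projection arguments have settled the corresponding problem for Weierstrass functions; see Ren and Shen~\cite{RS}, and the recent work of Liu~\cite{Liu}, which also improves an occupation estimate by iteration. Those results concern sums of geometric dilates of one function and do not apply here. The symmetries of rescaled theta sums were studied by Cellarosi and Marklof~\cite{CM}.

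A second result sharpens the strong law of~\cite{Ataei}. Its limit exists at every irrational time, and the exceptional null set can be replaced by an explicit countable set (Theorem~\ref{thm:strong}).

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:carpet} states the occupation estimate and the dimension theorems, Section~\ref{sec:strong} treats the strong law, and Section~\ref{sec:conclusion} lists what remains open. The longer proofs are in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

Write $\T=\R/\Z$ and $e(y)=e^{2\pi iy}$. Let $\|y\|$ be the distance from $y$ to $\Z$, and $V(\nu)$ the total variation of a complex measure $\nu$. Intervals are bounded and have positive length. The free evolution of a datum $g$ and its density are
\[
u(x,t)=\sum_n\hat g(n)\,e(nx-n^2t),\qquad w=|u|^2 .
\]
The irrationality exponent $\tau(t)$ of an irrational $t$ is the supremum of the $\tau$ for which $|t-p/q|\le q^{-\tau}$ has infinitely many rational solutions. We say that $t$ is of \emph{Roth type} if it is irrational and $\tau(t)=2$. Almost every number is of Roth type. A \emph{denominator} means the denominator $q_i$ of a continued fraction convergent of $2t$. We use the standard facts
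\begin{equation}\label{eq:cf}
\|2q_it\|<\frac1{q_{i+1}},\qquad \|2mt\|>\frac1{2q_i}\quad(0<|m|<q_i),
\end{equation}
and that $\log q_{i+1}/\log q_i\to1$ when $t$ is of Roth type.

The fundamental solution $\theta(x)=\sum_n e(nx-n^2t)$ has the primitive
\[
W(x)=x+\sum_{n\ne0}\frac{e(nx-n^2t)}{2\pi in},
\]
which is continuous for irrational $t$~\cite{Osk}. For a measure $\nu$ on $\T$ put $U^\nu(x)=\int_{[0,1)}W(x-a)\,d\nu(a)$. If $g$ has bounded variation, then $u(\cdot,t)$ and $U^{dg}$ differ by a constant. The \emph{piece} of a function $U$ at the point $x$ and scale $h$ is
\[
U_{x,h}(s)=h^{-1/2}\big(U(x+hs)-U(x)\big),\qquad 0\le s\le1 .
\]
Pieces of $U^\nu$ are periodic in $x$. They satisfy $\|U^\nu_{x,h}\|_\infty\le V(\nu)\,\omega(h)$, where $\omega(h)=\sup_x\|W_{x,h}\|_\infty$.

For continuous $Z$ and smooth $P$, the integral $\int P\,dZ$ is defined by integration by parts. The \emph{modulations} and the \emph{moment curve} of $Z\in C[0,1]$ are
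\[
G_\beta Z(s)=\int_0^se(\beta y)\,dZ(y),\qquad
\Pi^kZ(s)=\Big(\int_0^sy^l\,dZ(y)\Big)_{0\le l<2k}.
\]
For $|\beta|\le1$ the operator $G_\beta$ is bounded in the supremum norm and Lipschitz in $\beta$. Completing the square gives $\theta(x+2mt)=e(mx+m^2t)\,\theta(x)$ for $m\in\Z$. Integrating, we obtain the Galilean identity
\begin{equation}\label{eq:galilei}
W_{x+2mt,h}=e(mx+m^2t)\,G_{mh}W_{x,h}.
\end{equation}

Finally, for a continuous map $Z$ from $[0,1]$ to a Euclidean space, let $Q(Z;r,N)$ be the supremum of the Lebesgue measure of $Z^{-1}(F)$ over all unions $F$ of at most $N$ open balls of radius $r$. It measures how strongly the values of $Z$ concentrate.

\section{The Dimension of the Carpet}\label{sec:carpet}

We begin with two estimates for the size of the pieces. The first is a form of the classical Weyl bound.

\begin{lemma}[Modulus of continuity]\label{lem:modulus}
If $t$ is of Roth type, then $\omega(h)\le h^{-o(1)}$ as $h\to0$. Moreover $\int_0^1\omega(h)\,dt\le C$ for $0<h\le1$.
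\end{lemma}

\begin{proof}
Let $\psi$ be smooth and supported in $[-2,2]$. Squaring and summing by parts twice gives
\[
\Big|\sum_n\psi(n/N)\,e(nx-n^2t)\Big|^2\le C_\psi NA(N),\qquad
A(N)=\sum_{|m|\le4N}\big(1+N\|2mt\|\big)^{-2}.
\]
Apply this to the smooth dyadic blocks of $W$ and of $W'$. Summing over dyadic $N$ yields
\[
\omega(h)\le C+C\sum_N\min\big(Nh,(Nh)^{-1}\big)^{1/2}A(N)^{1/2}.
\]
We have $\int_0^1A(N)\,dt\le C$. If $t$ is of Roth type, the points $2mt$ with $|m|\le4N$ are $N^{-1-o(1)}$-separated modulo one, so $A(N)\le N^{o(1)}$.
\end{proof}

The second estimate is a lower bound. It involves the mass of the near resonances,
\[
\cR_\nu(N,\ell)=\sum_{0<|m|<N}(|\nu|\otimes|\nu|)\big\{(a,a'):\|a-a'+2mt\|<\ell\big\}.
\]

\begin{lemma}[Large increments]\label{lem:moments}
Let $q$ be a denominator, $\ell=1/(4q)$, and $N\le q$. Suppose that $c>0$ and
\begin{equation}\label{eq:energy}
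\iint\big(1-\|a-a'\|/\ell\big)_+\,d\nu(a)\,d\bar\nu(a')-\cR_\nu(N,\ell)\ge cV(\nu)^2 .
\end{equation}
Then $|U^\nu_{y,\ell}(1)|^2\ge cV(\nu)^2/2$ for a proportion at least $c^2/28-o(1)$ of the points $y$ in any interval of length $H\le1$. The error tends to zero as $NH\to\infty$.
\end{lemma}

\begin{proof}
Put $D(y)=W_{y,\ell}(1)$ and $D^\nu(y)=U^\nu_{y,\ell}(1)$, and let $\chi$ be the indicator of the arc $[0,\ell]$. Expanding in Fourier series gives
\[
\int_\T D(y-a)\overline{D(y-a')}\,e(-my)\,dy
=\frac{e(-ma-m^2t)}{\ell}\int_\T\chi(y)\,\chi(y-a+a'-2mt)\,e(my)\,dy .
\]
This vanishes unless $\|a-a'+2mt\|<\ell$, and its modulus is at most $\min(1,1/(\pi|m|\ell))$. Let $\varphi$ be a probability density that is a trigonometric polynomial of degree less than $N$. Then $\int|D^\nu|^2\varphi$ is at least the left side of~\eqref{eq:energy}.

By~\eqref{eq:cf}, the frequencies of $|D|^2$ are $q$-separated. Hence
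\[
\int|D|^4\varphi=\int|D|^4\le1+2\sum_{i\ge1}\Big(\frac4{\pi i}\Big)^2<7 .
\]
The same holds for translates of $D$, so $\int|D^\nu|^4\varphi\le7V(\nu)^4$ by Minkowski's inequality. The Paley--Zygmund inequality gives the stated bound on a set of $\varphi$-measure at least $c^2/28$. Now take for $\varphi$ the $N$th Fej\'er mean of the uniform density on the interval. It is within $o(1)$ of that density in $L^1$.
\end{proof}

The central step uses only three properties of the pieces, and we state it in that generality. A \emph{window} is a sequence of quadruples $(U,I_0,h_0,\delta)$, where $U:\R\to\C$ is continuous, $I_0$ is an interval, $h_0/|I_0|\to0$, and $\delta\to0$. The index of the sequence is suppressed, and all limits are taken along it. A \emph{scale} is a sequence $h$ with $h_0\delta^A\le h\le h_0$. A \emph{radius} is a sequence $r$ with $\delta^A\le r\le\delta^{1/A}$. In both cases $A$ is any constant. Let $x$ be uniformly distributed in $I_0$, and write $X_h=U_{x,h}$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one. The three properties are the following.

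\begin{itemize}
\item[(H1)] For every scale $h$, $\ \sup_{y\in\R}\|U_{y,h}\|_\infty\le\delta^{-o(1)}$.
\item[(H2)] There is $p>0$ such that, for every scale $h$ and radius $r$, w.h.p.\ $Q(X_h;r,1)\le1-p$.
\item[(H3)] Let $h$ be a scale, let $\rho,r,r'$ be radii, and let $\cB$ be a sequence of open subsets of $C[0,1]$. If w.h.p.\ the set
\[
\big\{(\beta,\phi)\in[-1,1]\times\T:\ \dist\big(e(\phi)G_{\rho\beta}X_h,\ \cB\big)<r\big\}
\]
has measure at most $r'$, then w.h.p.\ $X_h\notin\cB$.
\end{itemize}

Property (H2) says that a typical piece is not almost constant. Property (H3) is a weak form of the statement that rotations and modulations preserve the distribution of the pieces.

\begin{proposition}[Occupation estimate]\label{prop:occ}
In a window satisfying \textup{(H1)--(H3)}, for every $\alpha<1$, every scale $h$, every radius $r$, and every sequence $\zeta$ of unimodular constants,
\[
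Q\big(\re(\zeta X_h);\,r,\,r^{-\alpha}\big)\longrightarrow0\quad\text{in probability.}
\]
\end{proposition}

This estimate leads to the main theorem.

\begin{theorem}[Hausdorff dimension of the carpet]\label{thm:main}
Let $g$ be complex-valued and of bounded variation on $\T$, with at least one jump. For almost every $t$ the following holds. Over every interval, the graph of $|u(\cdot,t)|^2$, and the graph of $\re(\zeta u(\cdot,t))$ for every $\zeta\in\C\setminus\{0\}$, have Hausdorff, lower box, and upper box dimension equal to $\tfrac32$.
\end{theorem}

When there are finitely many jumps, the set of times can be identified. Let $\sigma_0(x)=\frac12-\{x\}$ be the sawtooth function. Consider data of the form
\begin{equation}\label{eq:data}
g(x)=\sum_{l=1}^dJ_l\,\sigma_0(x-a_l)+g_1(x),\qquad g_1\in H^\gamma(\T),\quad \tfrac12<\gamma<1,
\end{equation}
where $d\ge1$, the $a_l\in\T$ are distinct, and the $J_l$ are nonzero. Every piecewise $C^1$ function with a jump has this form.

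\begin{theorem}[The exact set of times]\label{thm:exact}
For data~\eqref{eq:data}, the conclusion of Theorem~\ref{thm:main} holds if and only if $t$ is of Roth type. At other times all the graphs have lower box dimension, and hence Hausdorff dimension, less than $\tfrac32$. It is at most $2-\gamma$ for rational $t$, and at most $\max(1+1/\tau(t),\,2-\gamma)$ for irrational $t$.
\end{theorem}

The proofs are in Appendix~\ref{app}. Lemmas~\ref{lem:modulus} and~\ref{lem:moments} supply (H1) and (H2) at most scales. The identity~\eqref{eq:galilei} supplies (H3), once $m$ is restricted to integers at which the phases $e(ma_l)$ of the jumps are all close to one. Proposition~\ref{prop:occ} then bounds the set of $x$ over which the graph can lie in a small square. The argument tolerates perturbations in $H^\gamma$, which gives the nonlinear version.

\begin{corollary}[The cubic equation]\label{cor:nls}
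Theorems~\ref{thm:main} and~\ref{thm:exact} remain true when $u$ is the solution of $iu_t+\frac1{2\pi}u_{xx}+|u|^2u=0$ on $\T$ with datum $g$.
\end{corollary}

\begin{remark}[Infinitely many jumps]\label{rem:example}
No irrational time is good for all the data of Theorem~\ref{thm:main}. Given such a $t$, choose a smooth $\psi\ne0$ supported in a short arc, with $\sum_m\hat\psi(m)e(-m^2t)=0$. The measure $\sum_m\hat\psi(m)e(-m^2t)\,\delta_{-2mt}$ has total mass zero, so it is the derivative of a pure jump function $g$ of bounded variation. The Galilean identity gives $\partial_xu(\cdot,t)=\psi\theta$. Thus $u(\cdot,t)$ is constant outside the arc. The exceptional set in Theorem~\ref{thm:main} must therefore depend on $g$, and Theorem~\ref{thm:exact} needs a restriction on the jumps.
\end{remark}

\begin{remark}[Boxes and probability laws]
The Dirichlet evolution on an interval is the periodic evolution of the odd extension, so both theorems cover the one-dimensional box of~\cite{Berry}. They also cover the carpets that~\cite{Ataei} attaches to probability laws with a positive $C^1$ density, since those graphs are locally bi-Lipschitz images of the present ones.
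\end{remark}

\section{The Strong Law}\label{sec:strong}

The critical mass of the density is $Y_M(t)=\sum_{m=1}^Mm\,|\hat w(m,t)|^2$. Write $J_a$ for the jump of $g$ at $a$. It is proved in~\cite{Ataei}, by a variance estimate in $t$, that for almost every $t$
\[
\frac{Y_M(t)}{\log M}\longrightarrow\kappa_g=\frac{\|g\|_{L^2}^2}{2\pi^2}\sum_a|J_a|^2 .
\]
Weyl's equidistribution theorem was used in~\cite{CET} to bound $\hat w(m,t)$ from below for rational step data. The same tool evaluates the limit for general data at each irrational time.

\begin{theorem}[Strong law at every irrational time]\label{thm:strong}
Let $g$ be complex-valued and of bounded variation. For every irrational $t$,
\[
\lim_{M\to\infty}\frac{Y_M(t)}{\log M}
=\frac1{2\pi^2}\sum_{k\in\Z}\ \sum_{a-a'\equiv2kt}J_a\overline{J_{a'}}\;e(ka-k^2t)\,\hat w(k,t),
\]
where the congruence is modulo one. The limit equals $\kappa_g$ whenever no two distinct jump positions differ by an integer multiple of $2t$. This excludes only countably many times.
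\end{theorem}

\begin{proof}
Normalize $g$ to equal the mean of its one-sided limits, so that the product rule holds, and put $\mu=dg$. Comparing Fourier series gives $\hat w(m,t)=\int_\T g(y-mt)\,\bar g(y+mt)\,e(-my)\,dy$. Integration by parts then yields
\[
2\pi im\,\hat w(m,t)=e(-m^2t)A_m+e(m^2t)\overline{A_{-m}},\qquad
A_m=\int e(-ma)\,\bar g(a+2mt)\,d\mu(a).
\]
Write $|A_m|^2$ as a double integral, fix $(a,a')$, and average the integrand
\[
e(-m(a-a'))\,\bar g(a+2mt)\,g(a'+2mt)
\]
over $1\le m\le M$. The sequence $2mt$ is equidistributed and $g$ is Riemann integrable, so $g$ may be approximated by trigonometric polynomials. The average therefore tends to zero unless $a-a'\equiv2kt$ for some $k$. In that case it tends to
\[
\int_\T e(-ky)\,\bar g(a+y)\,g(a'+y)\,dy=e(ka-k^2t)\,\hat w(k,t).
\]
On each line $a-a'\equiv2kt$ the measure $\mu\otimes\bar\mu$ is carried by pairs of atoms. By dominated convergence, the average of $|A_m|^2$ tends to the double sum in the statement. The same holds for $|A_{-m}|^2$. The cross term $e(-2m^2t)A_mA_{-m}$ has average tending to zero, by the same approximation and Weyl's theorem for quadratic polynomials. Summation by parts against $1/m$ finishes the proof.
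\end{proof}

\section{Conclusion}\label{sec:conclusion}

At almost every time, the field and the density of a rough datum have dimension three halves in the Hausdorff sense, on every interval. For finitely many jumps, the irrationality exponent of the time decides whether this happens.

Three questions are not answered here. For general data of bounded variation with a jump, Remark~\ref{rem:example} leaves open whether the graph over the whole circle has Hausdorff dimension three halves at every time of Roth type. When $2<\tau(t)<\infty$, we give only an upper bound for the dimension. Finally, we have not treated time traces, for which Berry predicted the dimension seven quarters.

\appendix
\section{Proofs}\label{app}

\subsection{The occupation estimate}

We use Theorem~2.1 of Gan, Guo, and Wang~\cite{GGW} for one-dimensional projections along the moment curve; see Zahl~\cite{Zahl} for another approach to such estimates. It reads as follows. Let $K\ge2$, $0<\alpha<1$, and $\eta>0$. For each $\beta$ in an $r$-net of $[-1,1]$, tile $\R^K$ by boxes of dimensions $r\times1\times\dots\times1$ with short side parallel to $(1,\beta,\dots,\beta^{K-1})$. Let $\nu$ be a nonzero measure on the unit ball with $\nu(B(z,r'))\le Mr'^\alpha$ for all balls. If a family $\mathbb W$ of these boxes covers each point of the support of $\nu$ at least $cr^{\eta-1}$ times, then
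\begin{equation}\label{eq:ggw}
\#\mathbb W\ge c'\,\nu(\R^K)\,M^{-1}\,r^{-1-\alpha+C_K\sqrt\eta},
\end{equation}
with $c'>0$ independent of $r$, $\nu$, and $M$.

\begin{lemma}[Projections]\label{lem:proj}
Let $K\ge2$, $0<\alpha<1$, and $\eps>0$, and put $\pi_\beta(z)=\sum_{l<K}z_l\beta^l$. There is $\eta>0$ such that the following holds for small $r$. Let $\nu$ be a measure of mass at most one on the unit ball of $\R^K$, with $\nu(B(z,r'))\le Mr'^\alpha$ for all $z$ and all $r'\ge r$. Then, for all $\beta\in[-1,1]$ outside a set of measure $r^\eta$, every union of at most $M^{-1}r^{-\alpha+\eps}$ intervals of radius $r$ has $\pi_\beta\nu$-measure at most $r^\eta$.
\end{lemma}

\begin{proof}
Mollify $\nu$ at scale $r$, so that the ball condition holds at all radii with constant $CM$, and move each $\beta$ to the net. Both operations change the projections by $O(r)$. If the conclusion fails, there are at least $cr^{\eta-1}$ net points, each with $O(M^{-1}r^{-\alpha+\eps})$ boxes of total mass at least $r^\eta$. The number of these boxes through a point is $O(1/r)$, and its integral is at least $cr^{2\eta-1}$. So it is at least $cr^{2\eta-1}/2$ on a compact set of mass at least $c''r^{2\eta}$. Applying~\eqref{eq:ggw} to the restriction of the measure to this set gives $r^{\eps}\ge c'''r^{O(\sqrt\eta)}$. This is false when $\eta$ and $r$ are small.
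\end{proof}

\begin{lemma}[Moments separate distant intervals]\label{lem:sep}
Fix $k\ge1$ and let $\ell$ be small. Let $Z\in C[0,1]$ satisfy $\|Z\|_\infty\le\ell^{-1/7}$. Let $I,I'\subset[0,1]$ be intervals of length $\ell$ at distance at least $\sqrt\ell$. If $s_1,s_2\in I$ and $s_1',s_2'\in I'$ satisfy $|\Pi^kZ(s_i)-\Pi^kZ(s_i')|\le2\ell^{2k}$ for $i=1,2$, then $|Z(s_1)-Z(s_2)|\le\ell^{k/3}$.
\end{lemma}

\begin{proof}
Let $P_0(z)=C_k\int_0^zy^{k-1}(1-y)^{k-1}dy$, normalized by $P_0(1)=1$. Put $P(y)=P_0\big((y-s_1')/(s_1-s_1')\big)$. This polynomial has degree $2k-1$ and coefficients $O(\ell^{-k})$, so
\[
\int_{s_1}^{s_2}P\,dZ=\int_{s_1'}^{s_2'}P\,dZ+O(\ell^k).
\]
On $I'$, both the size and the variation of $P$ are $O(\ell^{k/2})$. The same holds for $P-1$ on $I$. Integrating by parts gives $|Z(s_2)-Z(s_1)|\le C\ell^k+C\ell^{k/2-1/7}\le\ell^{k/3}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:occ}]
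Write $X=X_h$. For $I=[s_I,s_I+\ell]\subset[0,1]$, let $X_I=U_{x+hs_I,h\ell}$ be the rescaled restriction of $X$ to $I$. Shifting $x$ by at most $h_0$ changes its law by $o(1)$ in total variation. By Markov's inequality, a property that holds w.h.p.\ at the scale $h\ell$ therefore holds, w.h.p., on all but a proportion $o(1)$ of the intervals in a given partition of mesh $\ell$. We use this repeatedly.

Let $S(\alpha)$ be the assertion of the proposition for the exponent $\alpha$. It implies the same bound for the complex function $X$. Let $S_k(\alpha)$ be the assertion that $Q(\Pi^kX_h;r,r^{-\alpha})\to0$ in probability for all scales and radii.

\emph{Step 1: $Q(X;r,1)\to0$ in probability, for all scales and radii.}
We show by induction on $M$ that $Q(X;r,1)\le(1-p)^M+o(1)$ w.h.p. The case $M=0$ is trivial. Partition $[0,1]$ with mesh $\ell=1/\lceil1/r\rceil$, and let $B$ be any disc of radius $r$. By (H1), $X$ oscillates by at most $r^{1/3}$ on each interval. The intervals meeting $X^{-1}(B)$ thus have total length at most $Q(X;2r^{1/3},1)$, which is at most $1-p$ w.h.p. Within each interval $I$, the relative measure of $X^{-1}(B)$ is at most $Q(X_I;r/\sqrt\ell,1)$. The inductive hypothesis applies to this quantity and completes the step.

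In the next two steps, $\ell$ is the least power of $4$ with $\ell^{2k}\ge r$. We partition $[0,1]$ with mesh $\ell$ and write $\Pi=\Pi^kX$. Lemma~\ref{lem:sep} applies by (H1). Note that the first coordinate of $\Pi$ is $X$.

\emph{Step 2: $S_2(1/20)$ holds.}
Take $N\le r^{-1/20}=O(\ell^{-1/5})$ balls of radius $r$, and let $E$ be the preimage of their union under $\Pi$. Call an interval $I$ of the partition \emph{split} if there are $s_1,s_2\in E\cap I$ with $|X(s_1)-X(s_2)|>\ell^{2/3}$. Label it by a pair of balls containing $\Pi(s_1)$ and $\Pi(s_2)$. By Lemma~\ref{lem:sep}, two split intervals with the same label are within $\sqrt\ell$ of each other. The split intervals therefore have total length $O(N^2\sqrt\ell)=o(1)$. In any other interval, $E$ has relative measure at most $Q(X_I;2\ell^{1/6},1)$. The average of these quantities tends to zero by Step~1.

\emph{Step 3: if $1/21\le\alpha<1$, then $S(\alpha)$ implies $S_{100}(\alpha+1/1000)$.}
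Let $E'$ be the set of $s$ for which some $s'$ satisfies $|s-s'|\ge2\sqrt\ell$ and $|\Pi(s)-\Pi(s')|<2r$. Fix the interval $I$ containing $s$ and the interval $I'$ containing $s'$. By Lemma~\ref{lem:sep}, the possible values of $X(s)$ form a set of diameter at most $\ell^{100/3}$. There are at most $1/\ell$ choices of $I'$. Hence $E'$ has relative measure at most $Q(X_I;\ell^{30},1/\ell)$ in $I$. Since $1/\ell\le\ell^{-30\alpha}$, assertion $S(\alpha)$ gives $|E'|\to0$ in probability.

Now take $N\le r^{-\alpha-1/1000}=O(r^{-\alpha}\ell^{-1/5})$ balls of radius $r$, and partition $[0,1]$ into blocks of length $\sqrt\ell$. For each ball $B$, the set $\Pi^{-1}(B)\setminus E'$ has diameter at most $2\sqrt\ell$, so it meets $O(1)$ blocks. On average a block is met by $O(r^{-\alpha}\ell^{3/10})$ of these sets. So all but a proportion $o(1)$ of the blocks are met by at most
\[
r^{-\alpha}\ell^{1/4}\le(r\ell^{-1/4})^{-\alpha}
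\]
of them. In such a block $I$, their union has relative measure at most $Q(X_I;r\ell^{-1/4},(r\ell^{-1/4})^{-\alpha})$. A second use of $S(\alpha)$ completes the step.

\emph{Step 4: if $0<\alpha'<\alpha<1$, then $S_k(\alpha)$ implies $S(\alpha')$.}
Choose $\eps\le(\alpha-\alpha')/5$ with $1/\eps$ an integer. Choose an integer $K\ge4k/\eps$ and put $\rho=r^{2/K}$, so that $\rho^{2k}\ge r^\eps$. By Taylor's formula and (H1), uniformly for $|\beta|\le1$,
\begin{equation}\label{eq:taylor}
\Big|G_{\rho\beta}X(s)-\sum_{l<K}z_l(s)\beta^l\Big|\le r,\qquad
z_l(s)=\frac{(2\pi i\rho)^l}{l!}\int_0^sy^l\,dX(y).
\end{equation}

For each of the radii $r'=r^\eps,r^{2\eps},\dots,r$, take a grid of cubes of diameter $r'$ in the target of $\Pi^kX$. At most $r'^{-\alpha}$ cubes have a preimage of measure greater than $r'^\alpha$. Remove all these preimages from $[0,1]$, and call the remainder $E$. By $S_k(\alpha)$, $|E|\to1$ in probability. For every $r'\ge r$, the part of $E$ that $\Pi^kX$ maps into a given ball of radius $r'$ has measure $O(r^{-\eps}r'^\alpha)$.

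Let $\nu$ be the image of Lebesgue measure on $E$ under $s\mapsto r^\eps(z_l(s))_{l<K}$. It is supported in the unit ball of $\C^K$. The first $2k$ coordinates of this map recover $\Pi^kX$ with Lipschitz constant $O(r^{-2\eps})$. Hence $\nu(B(z,r'))\le r^{-4\eps}r'^\alpha$ for $r'\ge r$.

Fix $\phi_0\in\T$. The expression
\[
\re\Big(\zeta e(\phi_0)\,(1+i\beta^K)\sum_{l<K}z_l\beta^l\Big)
\]
is a real polynomial in $\beta$, and its $2K$ coefficients are orthonormal coordinates on $\C^K$. So Lemma~\ref{lem:proj} applies to it with $M=r^{-4\eps}$, and covers unions of $r^{-\alpha'}$ intervals. Put $\phi=\phi_0+\frac1{2\pi}\arctan\beta^K$. Then the displayed expression is $\re(\zeta e(\phi)\sum z_l\beta^l)$ times a factor in $[1,\sqrt2]$. Using~\eqref{eq:taylor} and $3\sqrt2\,r^{1+\eps}\le r$, we conclude the following for all $\beta$ outside a set of measure $r^\eta$: every $Z$ within distance $r$ of $e(\phi)G_{\rho\beta}X$ satisfies
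\[
Q\big(\re(\zeta Z);r,r^{-\alpha'}\big)\le1-|E|+r^\eta .
\]
The map $(\beta,\phi_0)\mapsto(\beta,\phi)$ preserves measure. So for each fixed $\eps'>0$, property (H3) applies to the open set $\cB=\{Z:Q(\re(\zeta Z);r,r^{-\alpha'})>\eps'\}$. This proves $S(\alpha')$.

Steps 2 and 4 give $S(1/21)$. Steps 3 and 4 then raise the exponent repeatedly, and reach every $\alpha<1$.
\end{proof}

\subsection{Construction of windows}

Let $\mu$ be a finite complex measure on $\T$ with an atom, and put $U=U^\mu$. We work at stages $n=2^j$, $j\to\infty$, in one of two cases.

\emph{Case A.} The time $t$ is of Roth type, and for all large $j$
\begin{equation}\label{eq:generic}
\sum_{k=1}^{5n}\Big(\omega(2^{-k})+T\,\cR_\mu(2^k,2^{-k}/T)\Big)\le j^2n,
\end{equation}
where $T$ is the least power of two above $j^6$. Almost every $t$ qualifies. Indeed, each summand has bounded integral over $0\le t\le1$, by Lemma~\ref{lem:modulus} and Fubini's theorem, and the Borel--Cantelli lemma applies.

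\emph{Case B.} The time $t$ is of Roth type, and $\mu=\sum_{l\le d}J_l\delta_{a_l}$ with distinct $a_l$ and nonzero $J_l$.

A dyadic interval has \emph{generation} $k$ if its length is $2^{-k}$.

\begin{lemma}[Supply of windows]\label{lem:windows}
In either case there are integers $L=L(n)\to\infty$, with $L=o(n)$, for which the following holds. Put $\delta=2^{-L}$ and $k_i=n+2Li$, and consider the indices $0\le i<\lfloor3n/2L\rfloor$. The dyadic intervals $I_0$ of generation $n/8$ are \emph{typical}, apart from a family of total length $O(n^{-1/4})$ per period. For each typical $I_0$ the indices are \emph{regular}, apart from a proportion that tends to zero uniformly in $I_0$. For any choice of typical $I_0$ and regular $i$ along any sequence of stages, $(U,I_0,2^{1-k_i},\delta)$ is a window satisfying \textup{(H1)--(H3)}.
\end{lemma}

\begin{proof}
\emph{Parameters.} Consider the following condition on a generation $k$:
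\begin{equation}\label{eq:goodk}
\omega(2^{-k})\le T,\qquad\text{and }[2^k,2^kT]\text{ contains a denominator.}
\end{equation}
In Case A put $L=\lceil j^{1/2}\rceil$, $R=\lceil j^{3/4}\rceil$, and $d=\lceil n^{1/2}\rceil$. In Case B let $T$ be the least power of two above $2^{\sqrt n}$ for which~\eqref{eq:goodk} holds for all $k\le5n$. Then $\log T=o(n)$, by Lemma~\ref{lem:modulus} and the Roth condition. Put $L=\lceil(n\log_2T)^{1/2}\rceil$ and $R=\lceil L^{3/4}n^{1/4}\rceil$. In both cases
\[
\log T=o(L),\qquad L=o(R),\qquad \eps_n:=(dR^2/nL)^{1/2}\to0 .
\]
Thus every fixed power of $T$ is $\delta^{-o(1)}$, while $\sigma:=2^{-R}$ is smaller than every fixed power of $\delta$. Also $dR=o(n)$.

\emph{Typical intervals in Case A.} We replace $\mu$ by $d$ atoms, using Maurey's sampling argument~\cite{Pis}; compare its use for almost periodicity in~\cite{CLS}. Draw $a_1,\dots,a_d$ independently from $|\mu|/V(\mu)$, and put
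\[
\mu_n=\frac{V(\mu)}d\sum_{l\le d}\frac{d\mu}{d|\mu|}(a_l)\,\delta_{a_l}.
\]
Each Fourier coefficient of $\mu-\mu_n$ has mean square at most $V(\mu)^2/d$. By Parseval's identity, $\int_\T|U^\nu_{x,\ell}(1)|^2dx$ is an average of the numbers $|\hat\nu(m)|^2$, with weights independent of $\nu$. So we can fix a sample for which
\[
\sum_{k=1}^{5n}\int_\T\big|U^{\mu-\mu_n}_{x,2^{-k}}(1)\big|^2dx=O(n^{1/2}).
\]
Call $I_0$ typical if the corresponding sum of integrals over the concentric triple $3I_0$ is at most $n^{3/4}|I_0|$. The other intervals have total length $O(n^{-1/4})$. For typical $I_0$, call a generation $k$ \emph{good} if $\omega(2^{-k})\le T$ and
\begin{equation}\label{eq:goodA}
\cR_\mu(2^k,2^{-k}/T)\le\frac1j,\qquad
\int_{3I_0}\big|U^{\mu-\mu_n}_{x,2^{-k}}(1)\big|^2dx\le n^{-1/8}|I_0| .
\end{equation}
By~\eqref{eq:generic}, all but $O(n/j^3)$ of the generations $k\le5n$ are good. Since $\mu$ has an atom, the first inequality in~\eqref{eq:goodA} forces $\|2mt\|\ge2^{-k}/T$ for $0<m<2^k$ once $j$ is large. By~\eqref{eq:cf}, good generations then satisfy~\eqref{eq:goodk}.

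\emph{Typical intervals in Case B.} Put $\mu_n=\mu$, and call every generation $k\le5n$ good. Here the jumps may resonate with each other, and we group those that do. For each $k\le5n$ consider the pseudometric
\[
\varrho_k(a,a')=\min_{m\in\Z}\big(2^{-k}|m|+2^k\|a-a'+2mt\|\big).
\]
By the pigeonhole principle there is $\eps\in\{T^{-100^i}:0\le i\le d^2\}$, depending on $k$, such that no distance $\varrho_k(a_l,a_{l'})$ lies in $(\eps^{100},\eps]$. The relation $\varrho_k\le\eps^{100}$ then divides the atoms into classes $\cC$. Choose a representative $a_\cC$ in each class. For $a_l\in\cC$, let $m_l$ attain the minimum in $\varrho_k(a_l,a_\cC)$, and define
\[
P_\cC(x)=\sum_{a_l\in\cC}J_l\,e\big(m_l(x-a_\cC)+m_l^2t\big).
\]
For large $n$ the integers $m_l$ within a class are distinct, because the $a_l$ are.

Nazarov's form of Tur\'an's lemma~\cite{Naz} states that a trigonometric polynomial $P$ with at most $d$ terms satisfies $\sum_m|\hat P(m)|\le(C/|E|)^{d-1}\sup_E|P|$ for every $E\subset\T$ of positive measure. Let $\mathcal E_n$ be the set where $|P_\cC|<1/T$ for some $k$ and some $\cC$. It follows that $|\mathcal E_n|=O(nT^{-1/d})$. Call $I_0$ typical if $|\mathcal E_n\cap I_0|\le|I_0|/n$. Since $T\ge2^{\sqrt n}$, the other intervals have total length $O(n^{-1/4})$.

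\emph{Regular indices.} Put $\lambda=2^{-n/4}$ and $K_\eta(y)=(1-\|y\|/\eta)_+$. Define
\[
b(m)=K_\lambda(2mt)\prod_{l\le d}K_\sigma(ma_l),\qquad
\Delta(N)=\frac1N\sum_m\Big(1-\frac{|m|}N\Big)_+b(m).
\]
Each $K_\eta$ has nonnegative Fourier coefficients and mean $\eta$. Hence $b(m)=\int e(my)\,d\Lambda(y)$ for a probability measure $\Lambda$ with $\Lambda(\{0\})\ge\lambda\sigma^d$, and
\[
\Delta(N)=\int\Big(\frac{\sin\pi Ny}{N\sin\pi y}\Big)^2d\Lambda(y).
\]
This representation shows that
\begin{equation}\label{eq:bohr}
\lambda\sigma^d\le\Delta(2N)\le\Delta(N),\qquad
\sum_{|m-m_0|\le N/2}b(m)\le2N\Delta(N)\quad(m_0\in\Z).
\end{equation}
For the last inequality, note that translating the Fej\'er weight by $m_0$ only inserts the factor $e(m_0y)$ in the integral.

There is a denominator $q\in[1/\lambda,2^{n/2}]$. By~\eqref{eq:cf}, among any $q$ consecutive integers at most $5q\lambda$ satisfy $\|2mt\|<\lambda$. So $\Delta(N)\le15\lambda$ for $N\ge2^{n/2}$. The total decrease of $\log_2\Delta(2^k)$ over $k\ge n/2$ is therefore at most $dR+4$. The average over $i$ of $\log_2\big(\Delta(2^{k_i-R})/\Delta(2^{k_i+R})\big)$ is consequently $O(dR^2/n)=O(\eps_n^2L)$.

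Call $i$ regular if every generation within $R$ of $k_i$ is good and
\begin{equation}\label{eq:flat}
\Delta(2^{k_i-R})\le\delta^{-\eps_n}\Delta(2^{k_i+R}).
\end{equation}
The proportion of irregular indices is $O(\eps_n+R/j^3)$ in Case A and $O(\eps_n)$ in Case B. Now fix typical intervals and regular indices. Every generation used below is within $R$ of $k_i$. Property (H1) follows from~\eqref{eq:goodk}.

\emph{Proof of \textup{(H2)}.} Suppose that $|U_{y,\ell}(1)|\ge\eta$ for a proportion $p'$ of the points $y\in[x,x+H]$, and that $2r\le\eta\sqrt{\ell/H}$. For such $y$, the values $U(y)$ and $U(y+\ell)$ do not lie in a common open disc of radius $r\sqrt H$. Hence
\begin{equation}\label{eq:pairs}
Q(U_{x,H};r,1)\le1-p'/2+\ell/H .
\end{equation}

In Case A, given a scale $h$, take a power of two $N\asymp T/h$ and a denominator $q\in[NT,NT^2]$, and put $\ell=1/(4q)$. By~\eqref{eq:goodA}, $\cR_\mu(N,\ell)\le1/j$. By dominated convergence, the double integral in~\eqref{eq:energy} tends to $\sum_a|\mu(\{a\})|^2>0$. Lemma~\ref{lem:moments} and~\eqref{eq:pairs}, with $H=h$, give (H2).

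In Case B, choose $k$ with $2^{-k}\asymp hT^{-100^{d^2+1}}$, and use the number $\eps$ and the classes attached to $k$. Put $H=2^{-k}\eps^{-3}$ and $N=2^k\eps^2$. Take a denominator $q\in[2^k\eps^{-2},2^k\eps^{-2}T]$, and put $\ell=1/(4q)$. Then $H/h\to0$, $NH\to\infty$, and $\eps^3/4\le2^k\ell\le\eps^2/4$. Fix $x$, and let $\nu=\sum_\cC P_\cC(x)\,\delta_{a_\cC}$. We claim that
\begin{equation}\label{eq:merge}
U_{y,\ell}(1)=U^\nu_{y,\ell}(1)+O(\eps^{40})\qquad(x\le y\le x+H).
\end{equation}
Indeed, replacing $y-a_l$ by $y-a_\cC+2m_lt$ is a shift by at most $\eps^{100}2^{-k}$, and it changes $W_{y-a_l,\ell}(1)$ by $O(T\eps^{48})$. Now apply~\eqref{eq:galilei}. Replacing $G_{m_l\ell}$ by the identity and $e(m_ly)$ by $e(m_lx)$ costs $O(T|m_l|H)=O(T\eps^{97})$. Since $T\le1/\eps$, this proves~\eqref{eq:merge}.

Distinct representatives are at $\varrho_k$-distance greater than $\eps$, so $\|a_\cC-a_{\cC'}+2mt\|>\ell$ for $|m|<N$. Together with~\eqref{eq:cf}, this gives $\cR_\nu(N,\ell)=0$. The left side of~\eqref{eq:energy} is therefore $\sum_\cC|P_\cC(x)|^2\ge V(\nu)^2/d$. If $x\notin\mathcal E_n$, then $V(\nu)\ge1/T$. In that event Lemma~\ref{lem:moments}, \eqref{eq:merge}, and~\eqref{eq:pairs} give $Q(U_{x,H};r,1)\le1-1/(56d^2)+o(1)$ for every radius $r$. The event holds w.h.p. Dividing $[x,x+h]$ into intervals of length $H$ and a negligible remainder gives (H2) at the scale $h$.

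\emph{Proof of \textup{(H3)}.} Let $h,\rho,r,r',\cB$ satisfy the hypothesis of (H3). Let $N$ be the power of two in $(\rho/2h,\rho/h]$. Draw an integer $m$, independently of $x$, with probabilities
\[
\mathsf p(m)=\frac{(1-|m|/N)_+\,b(m)}{N\Delta(N)} .
\]
Put $\beta=mh/\rho$ and $\phi=mx+m^2t$. Let $x'\equiv x+2mt$ modulo one, with $|x'-x|<\lambda$. Since $\lambda/|I_0|\to0$, the law of $x'$ is within $o(1)$ of that of $x$.

We first show that w.h.p.
\begin{equation}\label{eq:close}
\big\|U_{x',h}-e(\phi)G_{\rho\beta}U_{x,h}\big\|_\infty\le r/2 .
\end{equation}
On the support of $\mathsf p$ we have $|e(ma_l)-1|\le2\pi\sigma$ for all $l$. By~\eqref{eq:galilei}, the left side of~\eqref{eq:close} is then $O(\sigma T)$ when $U$ is replaced by $U^{\mu_n}$. This settles Case B. In Case A, cut $[x,x+h]$ into at most $2^{R+1}$ steps of length $2^{-k_i-R}$. Use~\eqref{eq:goodA} for the complete steps and~\eqref{eq:goodk} for the last, incomplete one. This gives
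\[
\mathbb E\,\big\|U^{\mu-\mu_n}_{x,h}\big\|_\infty\le\delta^{-O(1)}\big(2^{R/2}n^{-1/16}+T2^{-R/2}\big),
\]
which is smaller than every fixed power of $\delta$. The same smallness holds w.h.p.\ at $x'$, and~\eqref{eq:close} follows.

Next, divide $[-1,1]\times\T$ into square cells of side $r_1=1/\lceil1/(r\delta)\rceil$. We claim that, w.h.p.\ in $x$, the conditional probability that $(\beta,\phi)$ lies in any given cell is at most $r_1^2\delta^{-o(1)}$. The condition on $\beta$ confines $m$ to an interval $\mathcal M$ of length $O(r_1N)$. By~\eqref{eq:bohr} and~\eqref{eq:flat}, $\mathsf p(\mathcal M)\le Cr_1\delta^{-\eps_n}$. Majorizing the arc for $\phi$ by a multiple of a Fej\'er kernel bounds the probability of the cell by
\[
Cr_1\,\mathsf p(\mathcal M)+Cr_1\sum_{0<|\xi|\le1/r_1}\Big|\sum_{m\in\mathcal M}\mathsf p(m)\,e\big(\xi(mx+m^2t)\big)\Big| .
\]
By Parseval's identity on $\T$, each inner sum has mean square over $I_0$ at most
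\[
\frac{\max\mathsf p}{|I_0|}\le\frac1{|I_0|\,N\lambda\sigma^d}\le2^{-5n/8+o(n)} .
\]
There are $2^{o(n)}$ pairs $(\mathcal M,\xi)$, and $r_1=2^{-o(n)}$. Markov's inequality proves the claim.

Suppose that $U_{x',h}\in\cB$ and that~\eqref{eq:close} holds. By (H1), the whole cell containing $(\beta,\phi)$ then lies in the set displayed in (H3). W.h.p.\ that set contains at most $r'/r_1^2$ cells, whose total probability is at most $r'\delta^{-o(1)}\to0$. So $U_{x',h}\notin\cB$ w.h.p., and the same is true of $U_{x,h}$.
\end{proof}

\subsection{From occupation to dimension}

Let $v\in H^\gamma_{\mathrm{loc}}(\R)$ with $\frac12<\gamma<1$. The rescaled Sobolev embedding bounds $(\osc_Iv)^2$ by $C|I|^{2\gamma-1}$ times the squared Gagliardo seminorm of $v$ on $I$. Summing over a partition of mesh $h$ of a fixed interval gives
\begin{equation}\label{eq:sobolev}
\sum_I(\osc_Iv)^2\le Ch^{2\gamma-1},\qquad \sum_I\osc_Iv\le Ch^{\gamma-1}.
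\end{equation}
Recall also that the graph of a function $f$ is covered by $O\big(h^{-1}(1+\sum_I\osc_If)\big)$ squares of side $h$.

\begin{theorem}[General observables]\label{thm:general}
Assume Case A or Case B. Let $v$ be as above, let $\Phi:\C\to\R$ be of class $C^2$, and put $f=\Phi(U+v)$. Over every interval $I_*$ on which $(\nabla\Phi)(U+v)$ is not identically zero, the graph of $f$ has Hausdorff and box dimension $\frac32$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:modulus} and~\eqref{eq:sobolev} show that the upper box dimension is at most $\frac32$. For the lower bound, shrink $I_*$ to a dyadic interval on which $|(\nabla\Phi)(U+v)|$ is bounded below. Fix $0<\eps<1/10$, and use the notation of Lemma~\ref{lem:windows}.

\emph{Good children.} Let $I$ have generation $k_i$. Its \emph{children} are its dyadic subintervals of generation $k_{i+1}$. Tile $\R$ by half-open intervals of length $r_I=\delta^{1-\eps}|I|^{1/2}$. Call a tile \emph{heavy} if its preimage under $f$ occupies a proportion greater than $\delta^{1-2\eps}$ of $I$. There are at most $\delta^{-1+2\eps}$ heavy tiles. Call a child \emph{good} if its image under $f$ has length at most $r_I$ and meets no heavy tile, and \emph{bad} otherwise. The $r_I$-neighborhood of an interval $B$ of length at most $r_I$ meets at most four tiles. Hence
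\begin{equation}\label{eq:children}
\text{the good children whose image meets }B\text{ fill a proportion at most }4\delta^{1-2\eps}\text{ of }I .
\end{equation}

\emph{Most children are good.} Put $c=(2\gamma-1)/3$. Call a dyadic interval $I$ of generation $k\ge n$ \emph{rough} if $\osc_Iv>2^{-ck}|I|^{1/2}$. By~\eqref{eq:sobolev}, the union of the rough intervals in $I_*$ has measure $O(2^{-cn})$. We add to the definition of a typical $I_0$ that this union fills a proportion at most $1/n$ of it. The atypical intervals still have total length $O(n^{-1/4})$.

Let $I_0\subset I_*$ be typical and let $i$ be regular. By (H1), $f$ oscillates by at most $r_I$ on every child of generation $k_{i+1}$ that is not rough. The function $U+v$ is H\"older continuous, so $(\nabla\Phi)(U+v)$ is constant on $I_0$ up to an error $2^{-c'n}$, with $c'>0$. There is therefore a constant $\zeta_0$, depending on $I_0$ and with $|\zeta_0|\asymp1$, such that
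\[
f(y)-f(y')=\re\big(\zeta_0\,(U(y)-U(y'))\big)+o(r_I)\qquad(y,y'\in I)
\]
for every $I\subset I_0$ of generation $k_i$ that is not rough.

The bad children of such an $I$ that are not rough are mapped into the tripled heavy tiles. If $x$ lies in the dyadic neighbor to the left of $I$, then $I\subset[x,x+2|I|]$. So these children fill a proportion of $I$ that is at most
\[
2\,Q\big(\re(\zeta U_{x,2|I|});\ C\delta^{1-\eps},\ \delta^{-1+2\eps}\big),\qquad \zeta=\zeta_0/|\zeta_0| .
\]
By Proposition~\ref{prop:occ}, the mean of this quantity over $x\in I_0$ tends to zero. The convergence is uniform in $I_0$ and $i$, since otherwise some sequence of choices would contradict the proposition.

Let $A_n$ be the set of $x\in I_*$ that lie in a bad child for more than $\eps n/L$ indices $i$. It is a union of intervals of generation $4n$. By Markov's inequality,
\begin{equation}\label{eq:An}
|A_n\cap I_0|\le o(1)\,|I_0|\qquad\text{uniformly over typical }I_0 .
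\end{equation}

\emph{Squares.} Let $S$ be a dyadic square of side $2^{-k}$ with $n\le k<2n$. Let $F(S)$ be the union of the intervals of generation $4n$ in $I_*\setminus A_n$ over which the graph meets $S$. At least $k/2L-2$ indices satisfy $k\le k_i$ and $k_{i+1}\le2k$. For these indices $r_I\ge2^{-k}$, so~\eqref{eq:children} applies with $B$ the vertical side of $S$. At each point of $F(S)$, all but $\eps n/L$ of them give a good child. Fix the set of indices that do, which can be done in $2^{O(n/L)}$ ways, and apply~\eqref{eq:children} at each of them in turn. For large $n$ we obtain
\begin{equation}\label{eq:square}
|F(S)|\le2^{-k}\,2^{O(n/L)}\big(4\delta^{1-2\eps}\big)^{k/2L-2-\eps n/L}\le2^{-k(3/2-3\eps)} .
\end{equation}

\emph{No efficient cover exists.} We finish with an induction in the style of Peres and Schlag~\cite{PS}. Suppose that the Hausdorff dimension of the graph is less than $\frac32-4\eps$. By compactness, for any $j_0$ the graph has a finite cover by dyadic squares $S$ of side at most $2^{-2^{j_0}}$ with $\sum_S\operatorname{side}(S)^{3/2-4\eps}\le1$. For $n=2^j$, let $Z_j$ be the union of $A_n$ and of the sets $F(S)$ belonging to stage $n$. Then finitely many of the sets $Z_j$, $j\ge j_0$, cover $I_*$.

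By~\eqref{eq:square}, the sets $F(S)$ of stage $n$ have total measure at most $2^{-\eps n}$. With~\eqref{eq:An}, this shows that every union $E\subset I_*$ of intervals of generation $n/8$ satisfies
\begin{equation}\label{eq:cond}
|E\cap Z_j|\le\eta_j|E|+C2^{-j/4},
\end{equation}
where $C$ and $\eta_j\to0$ do not depend on the cover.

Put $E_j=I_*\setminus\bigcup_{j_0\le j'\le j}Z_{j'}$, so that $E_j=I_*$ for $j<j_0$. We show that $|E_j|\ge2^{-1/8}|E_{j-1}|$ for all $j$, provided $j_0$ is large. Assume this for all smaller indices. Then $|E_{j-5}|\le2^{1/2}|E_{j-1}|$ and $|E_{j-1}|\ge2^{-j/8}|I_*|$. The set $E_{j-5}$ is a union of intervals of generation $4\cdot2^{j-5}=n/8$. So~\eqref{eq:cond} gives
\[
|E_{j-1}\cap Z_j|\le|E_{j-5}\cap Z_j|\le\Big(2^{1/2}\eta_j+\frac{C2^{-j/8}}{|I_*|}\Big)|E_{j-1}|\le(1-2^{-1/8})\,|E_{j-1}| .
\]
This closes the induction. No $E_j$ is empty, which contradicts the existence of the finite cover. Since $\eps$ is arbitrary, the theorem follows.
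\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\mu=dg$, let $t$ be as in Case A, and let $v$ be the constant $u-U^\mu$. Theorem~\ref{thm:general} applies to $\Phi(z)=\re(\zeta z)$ on every interval. In particular $u(\cdot,t)$ vanishes identically on no interval. So the theorem also applies to $\Phi(z)=|z|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Put $\mu=\sum_lJ_l\delta_{a_l}$. Then $u(\cdot,t)=U^\mu+v$, where $v$ is the evolution of $g_1$ plus an affine function. If $t$ is of Roth type we are in Case B, and the preceding proof applies.

For the converse we display the time as a subscript. At a reduced fraction $p/q$, the function $W_{p/q}$ is a step function. Its jumps, at the points $r/q$ with $r\in\Z$, are the Gauss sums
\[
c_r=\frac1q\sum_{n\bmod q}e\Big(\frac{nr-pn^2}q\Big),\qquad |c_r|\le\sqrt{2/q}.
\]
Together with~\eqref{eq:sobolev}, this proves the bound at rational times. For later use, a shift of the summation variable gives $c_{r+2l}=c_r\,e(\bar p(rl+l^2)/q)$, where $p\bar p\equiv1$ modulo $q$.

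Now let $t$ be irrational and $2<\tau<\tau(t)$. Take $p/q$ with $h^2:=|t-p/q|\le q^{-\tau}$, so that $qh\le1$. Let $\mathcal F$ be the function on $\R$ with Fourier transform $(e(\mp\xi^2)-1)/(2\pi i\xi)$, where $\pm$ is the sign of $t-p/q$. It is an odd, bounded Fresnel integral, and $\mathcal F(z)=c\,e(\pm z^2/4)/z+O(|z|^{-3})$ for $|z|\ge\frac12$. We claim that
\begin{equation}\label{eq:fresnel}
W_t(x)-W_{p/q}(x)=\sum_{r\in\Z}c_r\,\mathcal F\Big(\frac{x-r/q}h\Big)
=O\Big(q^{-1/2}\min\Big(1,\frac h{\dist(x,q^{-1}\Z)}\Big)\Big),
\end{equation}
with the series summed symmetrically.

Let $r_0/q$ be the lattice point nearest to $x$. The term $r=r_0$ obeys the bound. Every other term equals
\[
c\,c_r\,\frac{qh}{r_0-r}\;e\Big(\pm\frac{(x-r/q)^2}{4h^2}\Big)+O\Big(\frac{q^{1/2}h}{|r-r_0|^2}\Big).
\]
On each parity class of $r$, the modulus $|c_r|$ is constant and the total phase is a quadratic polynomial. By the theorem of Arkhipov and Oskolkov~\cite{AO}, the sums $\sum_{0<|l|\le N}e(P(l))/l$ are bounded uniformly in $N$ and in the real polynomial $P$ of degree at most two. The remaining terms therefore contribute $O(q^{1/2}h)$, which also obeys the bound. The partial sums are uniformly bounded on a period, and their Fourier coefficients converge to those of $W_t-W_{p/q}$. This proves~\eqref{eq:fresnel}.

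It follows that the oscillations of $W_t$ over any grid of mesh $h$ in a unit interval have sum $O(\sqrt q\,\log(1/h))$. The same then holds for $U^\mu$. Since $\sqrt q\le h^{-1/\tau}$, the bound~\eqref{eq:sobolev} shows that each graph is covered by $O(h^{-1-1/\tau}\log(1/h)+h^{\gamma-2})$ squares of side $h$. This occurs along a sequence $h\to0$. Letting $\tau\to\tau(t)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nls}]
Erdo\u{g}an and Tzirakis~\cite[Theorem~2]{ET} proved the following for data in $H^s$ with $s>0$. At every time, the cubic solution differs from a unimodular constant multiple of the free solution by a function in $H^{s+a}$, for every $a<\min(2s,\frac12)$. Our data lie in $H^s$ for all $s<\frac12$, so the difference lies in $H^\gamma$ for all $\gamma<1$. It can be absorbed into $v$ in both of the preceding proofs.
\end{proof}

\end{document}
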